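\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
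\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Depth and root numbers for unitary groups]{Depth and root numbers in the local Langlands correspondence for even unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of its $L$-parameter, the depth of every irreducible smooth representation of a $p$-adic unitary group in an even number of variables. This covers all non-quasi-split unitary groups, with no condition on $p$ or on the quadratic extension. For a wildly ramified extension, the depth of a representation is not a function of the depth of its parameter, and the formula involves root numbers of twists. The two depths differ by at most half the ramification break of the extension, and this bound is attained in both directions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ denotes a finite extension of $\mathbb{Q}_p$. The local Langlands correspondence, where it is available, assigns an $L$-parameter $\phi$ to each irreducible smooth representation $\pi$ of a reductive group over $F$. Both objects have a numerical measure of ramification called the \emph{depth}. It is defined for $\pi$ by the Moy--Prasad filtrations, and for $\phi$ by the upper ramification filtration of the inertia group. For general linear groups the two numbers agree (\cite{Yu}, \cite{ABPS}).

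For unitary groups, the correspondence is due to Mok \cite{Mok} and Kaletha--M\'inguez--Shin--White \cite{KMSW}; see also Chen--Zou \cite{CZ}. Building on work of Ganapathy--Varma \cite{GV}, Oi showed that it preserves depth for quasi-split unitary groups when $p$ is large \cite{Oi1}. He then used the theta correspondence to obtain the following.

\begin{thm}[\cite{Oi2}]\label{thm:Oi}
If $p>N+1$, then $\depth(\pi)=\depth(\phi)$ for all irreducible smooth representations $\pi$ of a non-quasi-split unitary group in $N$ variables over $F$.
\end{thm}

In small residual characteristic, Blondel--Henniart--Stevens \cite{BHS} described the wild part of the parameters of cuspidal representations of symplectic groups for all odd $p$. On the other hand, depth preservation is known to fail for $\SL_2$ with $p=2$ (\cite{ABPS}, \cite{AMPS}) and for wildly ramified Weil restrictions (\cite{MiP}, \cite{AP}).

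Our purpose is to find the statement which replaces Theorem \ref{thm:Oi} when no hypothesis is made. Let $E/F$ be any quadratic extension, and let $t$ be the depth of the associated quadratic character of $F^\times$. Thus $t>0$ exactly when $p=2$ and $E/F$ is ramified. Let $G=\U(V)$, where $V$ is a hermitian space over $E$ of even dimension $N\geq2$. Every non-quasi-split unitary group has this form. We regard $\phi$ as a conjugate-symplectic representation of $W_E\times\SL_2(\C)$. The \emph{slope} $\slp(-)$ of a representation of $W_E$ is its depth divided by the ramification index of $E/F$. We fix a nontrivial additive character $\psi$ of $E$ which is trivial on $F$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
For every irreducible smooth representation $\pi$ of $G$, with $L$-parameter $\phi$, we have
\[
\depth(\pi)=\max\Bigl(\{\slp(\phi)\}\cup\bigl\{\slp(\tau)\bigm|\eps(\tfrac12,\phi\otimes\tau,\psi)=-1\bigr\}\Bigr),
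\]
where $\tau$ runs over the irreducible conjugate-orthogonal representations of $W_E$.
\end{thm}

In particular, the depth is constant on every Vogan $L$-packet. The formula also gives the optimal comparison of the two depths.

\begin{thm}[Theorem \ref{thm:bounds} and Proposition \ref{prop:sharp}]\label{thm:B}
Put $\sigma=\slp(\phi)$. Then
\[
\sigma\leq\depth(\pi)\leq\sigma+\min\{\sigma,t\}
\qquad\text{and}\qquad
|\depth(\pi)-\depth(\phi)|\leq t/2.
\]
If $t>0$, then $G$ has pairs of discrete series representations $\pi_\pm$, of arbitrarily large depth, whose parameters satisfy
\[
\depth(\phi_+)=\depth(\phi_-),\qquad \depth(\pi_\pm)=\depth(\phi_\pm)\pm t/2.
\]
Hence the correspondence for $G$ preserves depth if and only if $E/F$ is at most tamely ramified.
\end{thm}

The case $t=0$ contains Theorem \ref{thm:Oi}. Our main concern is the case $t>0$, where no rescaling of $\depth(\phi)$ can give $\depth(\pi)$. We do not treat unitary groups in an odd number of variables, which are all quasi-split.

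The proof has three steps.
\begin{enumerate}
\item By the local intertwining relation, $\gamma(0,\phi^\vee\otimes\tau,\psi)^{-1}$ is, up to a constant, the residue of an intertwining operator. We write this residue as an integral of a matrix coefficient of $\tau$, following Shahidi \cite{Sha} and Goldberg--Shahidi \cite{GS}.
\item We evaluate the integral by stationary phase. If $\tau$ is deeper than $\pi$, the result does not depend on $\pi$. For suitable $\tau$ of about the same depth as $\pi$, it is given by the characteristic polynomial of a matrix $X$ which represents a minimal $K$-type of $\pi$ in the sense of \cite{MP1}.
\item The absolute value of the result detects the largest eigenvalues of $X$. When $t>0$, the leading term of $X$ can be nilpotent although the $K$-type is minimal. We show that minimality is then detected by the Arf invariant of a pencil of quadratic forms in characteristic two. This Arf invariant is the root number.
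\end{enumerate}
Section \ref{sec:pre} contains the preliminaries, Section \ref{sec:gamma} carries out these steps, and Section \ref{sec:depth} deduces the theorems. Like \cite{Oi2}, we take the local Langlands correspondence for unitary groups as given. The properties we need are listed in Section \ref{subsec:LLC}.

\setcounter{tocdepth}{2}
\tableofcontents

\medbreak
\noindent{\bfseries Notation.}\quad
Let $\varpi$ be a uniformizer of $F$, let $\FF_q$ be the residue field, and let $\ord$ be the valuation of $\overline F$ with $\ord(\varpi)=1$. We write $e$ for the ramification index of $E/F$, $z\mapsto\bar z$ for its conjugation, and $\omega$ for its quadratic character. For every $a\in\R$ we have (\cite[Chapter V]{Ser})
\begin{equation}\label{eq:trace}
\Tr_{E/F}\{z\in E\mid\ord z\geq a\}=\{z\in F\mid\ord z\geq a+t/2\}.
\end{equation}
Let $\kappa$ be the largest number such that $\psi$ is nontrivial on $\{\ord\geq\kappa\}$. If $e=2$, then $\kappa\in\frac12+\Z$, because $\psi|_F=1$. We define a character $\psi_0$ of $E^0=\ker\Tr_{E/F}$ by $\psi_0(z-\bar z)=\psi(z)$. By \eqref{eq:trace}, the corresponding number for $\psi_0$ is $\kappa+t/2$. The irreducible $n$-dimensional representation of $\SL_2(\C)$ is denoted by $S_n$.

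\section{Filtrations, root numbers, and intertwining operators}\label{sec:pre}

\subsection{Moy--Prasad filtrations of even unitary groups}\label{subsec:MP}

A \emph{norm} on an $E$-vector space is a function of the form $\nu(\sum a_iv_i)=\min_i(\ord a_i+\nu(v_i))$ for some basis $\{v_i\}$, called a \emph{splitting basis}. For a linear map $Z$ of normed spaces we put $\nu(Z)=\inf_{w\neq0}(\nu(Zw)-\nu(w))$. We call an isomorphism $Z$ a \emph{similitude} if $\nu(Zw)-\nu(w)$ is constant.

Let $h$ be the form on $V$, linear in the second variable, and let $Z^\dagger$ denote the adjoint of $Z$. The Lie algebra of $G$ is $\g=\{Z\in\End(V)\mid Z^\dagger=-Z\}$. For a norm $\nu$ on $V$ and a self-adjoint $X\in\End(V)$, let $\nu^\sharp(X)$ be the supremum of the numbers $\alpha$ such that
\begin{equation}\label{eq:sharp}
\ord h(w,Xw')\geq\nu(w)+\nu(w')+\alpha,\qquad \ord h(w,Xw)\geq2\nu(w)+\alpha+t/2
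\end{equation}
for all $w,w'\in V$. By \eqref{eq:trace}, it suffices to test this on a splitting basis. We call $\nu$ \emph{even} if it is self-dual for $h$ and $\nu^\sharp(1)\geq0$. In that case $\nu(Z^\dagger)=\nu(Z)$ and $\nu(X)\geq\nu^\sharp(X)$.

\begin{lem}\label{lem:building}
The building of $G$ is the set of even norms. For an even norm $\nu$ and $r>0$, the Moy--Prasad subgroup is $G_{\nu,r}=\{g\in G\mid\nu(g-1)\geq r\}$. Moreover there is $\lambda\in\End(V)$ with $\lambda+\lambda^\dagger=1$ and $\nu(\lambda)\geq0$.
\end{lem}

\begin{proof}
If $e=1$, the first two assertions follow from the case of $\GL(V)$ by unramified descent. Let $e=2$. Over the unramified quadratic extension of $F$, the space $V$ is a sum of hyperbolic planes. The apartment of a Witt basis $\{v_{\pm i}\}$ consists of the norms split by it with $\nu(v_{-i})=-\nu(v_i)$, and these are even. The diagonal torus is induced, and the root subgroups are filtered by the valuations of matrix entries. Hence the Iwahori decomposition gives the formula for $G_{\nu,r}$. Evenness and this formula descend to $F$. Conversely, by \cite[Th\'eor\`eme 2.12]{BT}, the building consists of the maximal elements among the norms with $\nu^\sharp(1)\geq0$, and a self-dual one is maximal.

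To define $\lambda$, take a splitting basis and let $h(v_i,\lambda v_j)$ be $h(v_i,v_j)$ for $i<j$ and $0$ for $i>j$. For $i=j$ take an element of trace $h(v_i,v_i)$ and valuation at least $2\nu(v_i)$, which exists by \eqref{eq:trace}.
\end{proof}

The depth of $\pi$ is the infimum of the $r\geq0$ such that $\pi^{G_{\nu,r+}}\neq0$ for some $\nu$. It is attained, since the building is cocompact under $G$.

Every character of $\g$ has the form $\psi_X(Z)=\psi_0(\tr XZ)$ with $X$ self-adjoint. Note that $\psi_X(B-B^\dagger)=\psi(\tr XB)$ for $B\in\End(V)$. We say that a nonzero vector $v$ of $\pi$ has \emph{type $(\nu,r,X)$}, where $\nu$ is even and $r>0$, if $\nu^\sharp(X)\geq\kappa-r$ and
\[
\pi(g)v=\psi_X(Z)v\qquad\text{whenever $g\in G_{\nu,r}$, $Z\in\g$, and $\nu(g-1-Z)>r$.}
\]

\begin{lem}\label{lem:type}
Let $\nu$ be even and $r>0$.
\begin{enumerate}
\item The character $\psi_X$ is trivial on $\{Z\in\g\mid\nu(Z)\geq r\}$ if and only if $\nu^\sharp(X)>\kappa-r$.
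\item For $g\in G_{\nu,r}$ there is $Z\in\g$ with $\nu(g-1-Z)\geq2r$.
\item If $\pi^{G_{\nu,r+}}\neq0$, then $\pi$ has a vector of type $(\nu,r,X)$ for some $X$.
\end{enumerate}
\end{lem}

\begin{proof}
In a splitting basis write $Zw=\sum Z_{ij}h(v_j,w)v_i$. Then $Z\in\g$ means $Z_{ji}=-\bar Z_{ij}$, we have $\nu(Z)=\min(\ord Z_{ij}+\nu(v_i)+\nu(v_j))$, and
\[
\psi_X(Z)=\prod_{i<j}\psi\bigl(Z_{ij}h(v_j,Xv_i)\bigr)\prod_i\psi_0\bigl(Z_{ii}h(v_i,Xv_i)\bigr).
\]
This gives (1). For (2), take $Z=(g-1)+(g-1)^\dagger\lambda(g-1)$. The map $g\mapsto Z$ embeds the group $G_{\nu,r}/G_{\nu,r+}$ in $\g/\{Z\in\g\mid\nu(Z)>r\}$. Taking an eigenvector and extending its character, we get (3) from (1).
\end{proof}

\subsection{Slopes and root numbers}\label{subsec:eps}

For a representation $\Xi$ of $W_E\times\SL_2(\C)$, the slope $\slp(\Xi)$ is the least $u\geq0$ such that $\Xi$ is trivial on $I_E^{eu+}$. The depth of an $L$-parameter $\phi$ of $G$ is the least $r\geq0$ such that some $\widehat G$-conjugate of $\phi$ is given by $w\mapsto1\rtimes w$ on $I_F^{r+}$. Conjugation matters here only for $r<t$.

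\begin{lem}\label{lem:phi}
If $\sigma=\slp(\phi)$, then $\depth(\phi)=\sigma+\min\{\sigma,t/2\}$.
\end{lem}

\begin{proof}
We have $W_E\cap I_F^{r+}=I_E^{\Psi(r)+}$ for the Herbrand function $\Psi$ of $E/F$, and $\Psi^{-1}(e\sigma)=\sigma+\min\{\sigma,t/2\}$. If $\phi$ is trivial on this intersection, its restriction to $I_F^{r+}$ comes from a cocycle of $\mathrm{Gal}(E/F)$ in $\GL_N(\C)$. As $N$ is even, such cocycles correspond to symplectic forms on $\C^N$, so they are coboundaries.
\end{proof}

We abbreviate $\eps(\frac12,\Xi,\psi)$ to $\eps(\Xi)$. Over a finite extension $M$ of $E$ we use $\psi_M=\psi\circ\Tr_{M/E}$. We need the following facts.
\begin{description}
\item[(E1)] If $\Xi$ is conjugate-symplectic, then $\eps(\Xi)=\pm1$. If $\Xi$ is conjugate-orthogonal, then $\eps(\Xi)=1$ (\cite[Propositions 5.1 and 5.2]{GGP}).
\item[(E2)] Let $\chi,\mu$ be characters of $M^\times$ with $n=\depth(\chi)>2\depth(\mu)$, and let $\chi(1+z)=\psi_M(yz)$ for $z\in\mathfrak p_M^{[n/2]+1}$. Then $\eps(\chi\mu)=\mu(y)^{-1}\eps(\chi)$ (Deligne; see \cite[23.8]{BH2}).
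\item[(E3)] Let $\tau$ be an irreducible representation of $W_E$. Let $\Xi$ be a virtual representation of $W_E$ of dimension $0$ and trivial determinant, whose constituents have slope less than $\slp(\tau)/2$. Then $\eps(\Xi\otimes\tau)=1$ (\cite[Th\'eor\`eme 4.6]{DH}).
\end{description}

Let $\sigma_1,\dots,\sigma_N$ be the slopes of the irreducible constituents of $\phi|_{W_E}$, each repeated according to its dimension. Let $\tau$ be irreducible and conjugate-orthogonal, of dimension $k$ and of slope $\rho>0$ different from all $\sigma_i$. The slopes of $\phi^\vee\otimes\tau$ are the positive numbers $\max\{\sigma_i,\rho\}$. Its $L$-factor is therefore trivial, and computing its conductor gives
\begin{equation}\label{eq:Gamma}
\Gamma(\phi,\tau):=\frac{\gamma(0,\phi^\vee\otimes\tau,\psi)}{\gamma(0,\tau,\psi)^N}
=\eps(\phi\otimes\tau^\vee)\,q^{k\sum_i\max\{\sigma_i-\rho,\,0\}}.
\end{equation}
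Here we used (E1) and $\eps(\phi^\vee\otimes\tau)\eps(\phi\otimes\tau^\vee)=\det(\phi\otimes\tau^\vee)(-1)=1$.

\subsection{The local Langlands correspondence and intertwining operators}\label{subsec:LLC}

The correspondence preserves temperedness and is compatible with Langlands quotients. The central character of $\pi$ satisfies $\omega_\pi(z/\bar z)=\det\phi(z)$, and the Steinberg representation has parameter $S_N$. The packet of a discrete parameter has members on both inner forms. Besides these facts, we use only the following case of the local intertwining relation.

Let $a^*$ denote the conjugate transpose of a matrix $a$. Equip $V'=E^k\oplus V\oplus E^k$ with the hermitian form whose value at $(x_1,w,x_2)$ is $x_1^*x_2+x_2^*x_1+h(w,w)$. Let $P\subset\U(V')$ be the stabilizer of the first summand. Its Levi subgroup consists of the elements $\mathrm{diag}(a,g,a^{*-1})$, and its unipotent radical $U$ consists of the elements
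\[
u(b,c)=\begin{pmatrix}1&-b^\dagger&-c\\0&1&b\\0&0&1\end{pmatrix},\qquad b\in\Hom(E^k,V),\quad c+c^*=b^\dagger b.
\]
Here $b^\dagger$ is defined by $x^*b^\dagger w=h(bx,w)$. The group law is
\[
u(b,c)u(b_1,c_1)=u(b+b_1,\,c+c_1+b^\dagger b_1).
\]
Let $w_0$ interchange the two copies of $E^k$ and fix $V$. For a holomorphic section $f_s$ of the normalized induction $\Ind_P^{\U(V')}(\tau|\det|_E^s\boxtimes\pi)$, put $M(s)f_s(g)=\int_Uf_s(w_0ug)\,du$. We identify irreducible representations of $W_E$ with supercuspidal representations of general linear groups over $E$.

\begin{prop}\label{prop:LIR}
Let $\tau$ be a conjugate-orthogonal supercuspidal representation of $\GL_k(E)$. There is an invertible operator $A$ on its space, with $A\tau(a)=\tau(a^{*-1})A$, such that for every tempered $\pi$ with parameter $\phi$,
\[
\lim_{s\to0}s\,\gamma(s,\phi^\vee\otimes\tau,\psi)\,M(s)f_s(g)=(A\otimes1)f_0(g).
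\]
\end{prop}

\begin{proof}
The normalized operator of \cite[Section 7.3]{GI} is formed with a representative $w_0\,\mathrm{diag}(a_0,(-1)^k,a_0^{*-1})$, where $a_0$ is independent of $\pi$. Up to a constant independent of $\pi$, it is the corresponding integral multiplied by
\[
\gamma(s,\phi^\vee\otimes\tau,\psi_F\circ\Tr_{E/F})\,\gamma(2s,\mathrm{As}^+\tau,\psi_F),
\]
followed by a fixed operator on the space of $\tau$. Here $\psi_F$ is an additive character of $F$. Since $\tau$ has sign $(-1)^N$, the local intertwining relation says that at $s=0$ this operator is the scalar $\omega(\mathrm{disc}\,V)^k$; see \cite[Section 2.5]{GI} or \cite[Theorem 2.5.1(7)]{CZ}.

The Asai factor has a simple zero at $s=0$. Passing to $w_0$ introduces the factor $\omega_\pi(-1)^k$. We have $\psi(z)=\psi_F(\Tr_{E/F}(\iota z))$ for some $\iota\in E^0$, so passing to $\psi$ introduces $\det\phi(\iota)^{\pm k}=\omega_\pi(-1)^k$. These two signs cancel, and the remaining factors are independent of $\pi$.
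\end{proof}

\subsection{Conjugate-orthogonal supercuspidal representations}\label{subsec:tau}

Let $\tau$ be as in Proposition \ref{prop:LIR}, of slope $\rho>0$. Its central character is trivial on $F^\times$. By \cite[Chapters 6 and 8]{BK}, it is compactly induced from an extended maximal simple type $(\J,\Lambda)$, unique up to conjugacy. Up to an additive constant, there is a unique norm $\nu$ on $E^k$ for which $\J$ acts by similitudes, namely that of the principal order of the type. The group $\J$ contains $J^+=\{1+z\mid\nu(z)>\rho/2\}$. This subgroup acts on $\Lambda$ by a character
\[
\psi_y(1+z)=\psi(\tr yz),\qquad\text{$y$ a similitude with $\nu(y)=\kappa-\rho$.}
\]
Here we have used depth preservation for $\GL_k(E)$.

From now on, the third summand of $V'$ carries the norm $\nu$ and the first carries the dual norm. Thus $c$ and $b^\dagger$ take values in the space with the dual norm, and $\nu(b^\dagger)=\nu(b)$ for any even norm on $V$.

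The automorphism $a\mapsto a^{*-1}$ carries $(\J,\Lambda)$ to another type inducing $\tau$. By uniqueness, $A\Lambda=\tau(c_0)\Lambda$ for some $c_0$ with $c_0\J c_0^{-1}=\J^{*}$. By the uniqueness of $\nu$, the element $c_0$ is a similitude from $\nu$ to its dual. Choose $\xi\in\Lambda$, and choose a linear form $\xi^\vee$ with $\langle A\xi,\xi^\vee\rangle=1$ which kills all translates of $\Lambda$ other than $\tau(c_0)\Lambda$. The matrix coefficient $m(c)=\langle\tau(c)\xi,\xi^\vee\rangle$ is then supported on the set $c_0\J$ of similitudes, and
\begin{equation}\label{eq:m}
m\bigl(c(1+z)\bigr)=m(c)\psi(\tr yz)\qquad(\nu(z)>\rho/2).
\end{equation}

We also need an explicit family. A \emph{test element} is an element $y\in\overline F$ satisfying $y^d=\varpi^a\zeta$, where
\begin{itemize}
\item $a\in\Z$, and $d\geq1$ is prime to $2pa$;
\item $\zeta$ is a root of unity of order prime to $p$, with $\zeta=1$ if $e=1$;
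\item $ed\rho$ is a positive odd integer, where $\rho:=\kappa-a/d$.
\end{itemize}
The parity condition is automatic if $e=2$. The resulting numbers $\rho$ are dense in $\R_{>0}$.

Put $K=F(y)$ and $L=K\otimes_FE$. Then $L$ is a tamely ramified field extension of $E$, and $y$ is minimal over $E$. Identify $L$ with $E^k$ by an $F$-basis of $K$, and take $\nu=\ord$. As $ed\rho$ is odd, the intertwining set of the character $\psi_y$ of $J^+$ is $\J=L^\times J^+$ (\cite[Section 1.5]{BK}). The group $\J/\ker\psi_y$ is abelian, and $\psi_y$ is trivial on $J^+\cap\GL_k(F)$. So $\psi_y$ extends to a character $\Lambda$ of $\J$ trivial on $\J\cap\GL_k(F)$. Its compact induction $\tau_y$ is irreducible and supercuspidal, of slope $\rho$. We call it a \emph{test representation}.

Summation over $(\J\cap\GL_k(F))\backslash\GL_k(F)$ is a nonzero $\GL_k(F)$-invariant form on $\tau_y$. Hence the Asai $L$-function of $\tau_y$ has a pole at $0$, that is, $\tau_y$ is conjugate-orthogonal (\cite{AKT}, \cite{Mat}, \cite[Proposition 7.5]{GGP}). As a representation of $W_E$, it is induced from a character of $W_L$ (\cite{BH1}).

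\begin{lem}\label{lem:test}
For $\tau=\tau_y$ and any skew-hermitian $c\in c_0\J$, there is a skew-hermitian $c'\in cJ^+$ with $y^*c'=c'y$.
\end{lem}

\begin{proof}
Let $C$ be the Gram matrix of the trace form of $K/F$, and put $z^\ddagger=C^{-1}z^*C$. This involution is the conjugation on $L$. It preserves norms, because $\ord$ is self-dual for the trace form of the tame extension $L/E$. Since $\psi|_F=1$, the automorphism $j\mapsto(j^\ddagger)^{-1}$ of $J^+$ fixes $\psi_y$. The $\psi_y$-eigenspace of $\tau_y$ is the line $\Lambda$, so $A\Lambda=\tau(C)\Lambda$ and $c_0\J=C\J$.

Write $c=Cj$ with $j\in L^\times J^+$, so that $j^\ddagger=-j$. The orthogonal projection $\End_E(L)\to L$ for the trace pairing commutes with $\ddagger$ and, by the same self-duality, does not decrease $\nu$. The image $l$ of $j$ therefore satisfies $\bar l=-l$ and $j\in lJ^+$. Take $c'=Cl$.
\end{proof}

\section{Computation of the twisted $\gamma$-factors}\label{sec:gamma}

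In this section $\pi$ is tempered with parameter $\phi$, and $v$ is a vector of $\pi$ of type $(\nu,r,X)$. We put $\alpha=\kappa-r$ and fix $\lambda$ as in Lemma \ref{lem:building}.

\subsection{Reduction to a Gauss integral}

Let $\tau,\rho,y,m$ be as in Section \ref{subsec:tau}, and suppose that $\delta\geq0$ satisfies the following conditions.
\begin{description}
\item[(a)] We have $r-\delta\leq\rho\leq r$ and $5\delta<r$, and $\nu$ takes no value in $[r-2\delta,r)$ on $\End(V)$.
\item[(b)] We have $\nu(y\beta-\beta X)\leq\nu(\beta)+\alpha+\delta$ for all $\beta\in\Hom(V,E^k)$.
\end{description}
For skew-hermitian $c\in c_0\J$, put
\[
I_X(c)=\int_{2\nu(b)-\nu(c)\geq r-2\delta}\psi\bigl(\tr(yc^{-1}b^\dagger\lambda b)\bigr)\,\psi_X(-bc^{-1}b^\dagger)\,db.
\]
Integrating over those $c$ with $0\leq\nu(c)<2$, put
\[
R_X=\int m(c)\,|\det c|_E^{-(N+k)/2}I_X(c)\,dc.
\]
The measures are chosen so that $du=db\,dc$ in the coordinates $u(b,c+b^\dagger\lambda b)$.

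\begin{prop}\label{prop:loc}
Under {\rm(a)} and {\rm(b)}, we have $\gamma(0,\phi^\vee\otimes\tau,\psi)\,R_X=4k\log q$.
\end{prop}

\begin{proof}
\emph{Step 1: the integral.} For invertible $c$, put $g(b,c)=1-bc^{-1}b^\dagger\in G$. Matrix multiplication shows that
\[
w_0\,u(bc^{-1},c^{*-1})\,w_0\in U\cdot\mathrm{diag}\bigl(-c,g(b,c),-c^{*-1}\bigr)\,w_0\,u(b,c)^{-1}.
\]
The Jacobian of $u(b,c)\mapsto u(bc^{-1},c^{*-1})$ is $|\det c|_E^{-(N+k)}$, the inverse of the modulus character of $P$ at this Levi element. Let $\Omega=\{u(b,c)\mid\nu(b)\geq0,\ \nu(c)\geq0\}$. Let $f_s$ be the section supported on $Pw_0U$ with $f_s(w_0u^{-1})=1_\Omega(u)\,\xi\otimes v$. For large $\mathrm{Re}(s)$, the contraction of $M(s)f_s(w_0)$ with $\xi^\vee$ is
\[
\mathcal Z(s)=\int_\Omega m(c)\,|\det c|_E^{s-(N+k)/2}\,\pi\bigl(g(b,c)\bigr)v\,du.
\]
By Proposition \ref{prop:LIR}, $s\,\gamma(s,\phi^\vee\otimes\tau,\psi)\mathcal Z(s)$ tends to $v$ as $s\to0$.

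The substitution $(b,c)\mapsto(\varpi b,\varpi^2c)$ preserves $m(c)$, $g(b,c)$, and the measure $|\det c|_E^{-(N+k)/2}du$. Hence $\mathcal Z(s)=\sum_{i\geq0}q^{-4kis}\mathcal Z_i(s)$, where $\mathcal Z_i(s)$ is the integral of the same function over $\{\nu(b)\geq-i,\ 0\leq\nu(c)<2\}$. Each $\mathcal Z_i$ is entire. It suffices to show that, for large $i$, it is independent of $i$ and satisfies $\mathcal Z_i(0)=R_Xv$.

\emph{Step 2: cancellation.} Consider a compact open set $S$ of elements $u(b,c)$, defined by requiring $c\in c_0\J$ and prescribing the values $\nu(c)$ and $\nu(b)$, where
\[
\ell:=2\nu(b)-\nu(c)<r-2\delta.
\]
The function $|\det c|_E$ is constant on $S$. We claim that $\int_Sm(c)\pi(g(b,c))v\,du=0$.

Put $\beta=c^{-1}b^\dagger$. Since $c$ is a similitude, $\nu(\beta)=\nu(b)-\nu(c)$. So $n:=r-\delta-\nu(\beta)$ is constant on $S$, and
\begin{equation}\label{eq:n}
n-\nu(b)=r-\delta-\ell>0,\qquad 2n-\nu(c)=2r-2\delta-\ell>r.
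\end{equation}
Let $\nu(b_1)\geq n$. Right translation by $u(b_1,b_1^\dagger\lambda b_1)$ sends $(b,c)$ to $(b+b_1,c')$, where
\[
c'=c(1+z),\qquad z=\beta b_1+c^{-1}b_1^\dagger\lambda b_1.
\]
We have $\nu(z)\geq r-\delta>\rho/2$ and $\nu(z-\beta b_1)>r\geq\rho$. Thus the translation preserves $S$, and $m(c')=m(c)\psi(\tr y\beta b_1)$ by \eqref{eq:m}.

Put $g=g(b,c)$, $g'=g(b+b_1,c')$, and $B=b_1\beta$. From $g^{-1}=1-\beta^\dagger b^\dagger$ and $b^\dagger b=c+c^*$ we get $g^{-1}(b+b_1)=(1+B^\dagger\lambda)b_1-\beta^\dagger c'$. Therefore
\[
g^{-1}g'=1+B^\dagger-(1+B^\dagger\lambda)\,b_1(1+z)^{-1}(\beta+c^{-1}b_1^\dagger).
\]
We have $\nu(B)\geq r-\delta$, hence $\nu(B)\geq r$ by (a). By \eqref{eq:n} and $2(r-\delta)>r$, the right-hand side equals $1+B^\dagger-B$ up to terms of norm greater than $r$. So $\pi(g')v=\psi(-\tr XB)\pi(g)v$.

Altogether, the translation multiplies the integrand by $\psi(\tr((y\beta-\beta X)b_1))$. By (b), $\nu(y\beta-\beta X)+n\leq\kappa$, so this is a nontrivial character of the lattice $\{\nu(b_1)\geq n\}$. Averaging over that lattice proves the claim.

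\emph{Step 3: the remaining part.} Suppose $2\nu(b)-\nu(c)\geq r-2\delta$. Write $c=c_1+b^\dagger\lambda b$ with $c_1$ skew-hermitian. Since $r-2\delta>\rho/2$, we have $c_1\in cJ^+$. Thus the region of integration becomes the one defining $R_X$, and
\[
m(c)=m(c_1)\,\psi\bigl(\tr(yc_1^{-1}b^\dagger\lambda b)\bigr).
\]
By (a), $g(b,c)\in G_{\nu,r}$. The difference between $g(b,c)-1$ and $-bc_1^{-1}b^\dagger\in\g$ has norm at least $2(r-2\delta)>r$. Hence $\pi(g(b,c))v=\psi_X(-bc_1^{-1}b^\dagger)v$. For large $i$, it follows that $\mathcal Z_i$ is independent of $i$ and $\mathcal Z_i(0)=R_Xv$.
\end{proof}

The Steinberg representation has Iwahori-fixed vectors, so it has a vector of type $(\nu,r,0)$. For $X=0$, condition (b) follows from (a). Applying the proposition to it and to $\pi$, we find $R_0\neq0$ and, if $\rho$ is none of the $\sigma_i$,
\begin{equation}\label{eq:ratio}
\Gamma(\phi,\tau)=R_0/R_X.
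\end{equation}

\begin{cor}\label{cor:stable}
If $\slp(\tau)>\depth(\pi)$ and $\slp(\tau)$ is none of the $\sigma_i$, then $\Gamma(\phi,\tau)=1$.
\end{cor}

\begin{proof}
Here $\pi$ has a vector of type $(\nu,\rho,0)$ for some $\nu$. Use \eqref{eq:ratio} with $r=\rho$ and $\delta=0$.
\end{proof}

\subsection{Evaluation for test representations}

Since $X$ is self-adjoint, its characteristic polynomial $P_X$ has coefficients in $F$. Its roots have valuation at least $\alpha$. For a test element $y$, put
\[
D(y)=\Nr_{K/F}\det(1-y^{-1}X)\in F.
\]

\begin{prop}\label{prop:eval}
There is $\rho_0<r$ with the following property. Let $y$ be a test element with $\rho_0<\rho\leq r$. Assume that $\rho$ is none of the $\sigma_i$, and that no eigenvalue of $X$ has valuation $\ord y$. Then
\[
\Gamma(\phi,\tau_y)=\omega\bigl(D(y)\bigr)\,|D(y)|_F.
\]
\end{prop}

\begin{proof}
Put $\delta=N(r-\rho)$. Condition (a) holds if $\rho_0$ is close to $r$. To check (b), write $P_X(T_1)-P_X(T_2)=(T_1-T_2)P_1(T_1,T_2)$. Let $T_1$ and $T_2$ act on $\Hom(V,E^k)$ by $\beta\mapsto y\beta$ and $\beta\mapsto\beta X$. Then $P_1$ acts with norm at least $(N-1)\alpha$, and it sends $y\beta-\beta X$ to $P_X(y)\beta$. The assumption on the eigenvalues gives $\ord P_X(y)\leq N\ord y=N\alpha+\delta$. This proves (b).

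By \eqref{eq:ratio}, it suffices to show that $I_X(c)=\omega(D(y))|D(y)|_F^{-1}I_0(c)$ for each $c$. Since $\rho/2>2\delta$, neither integral changes if $c$ is replaced by a skew-hermitian element of $cJ^+$. So we may assume $y^*c=cy$ by Lemma \ref{lem:test}. Then $yc^{-1}$ is skew-hermitian, and the integrand of $I_X(c)$ is $\psi_0(\langle b,b\rangle_X)$ for the skew-hermitian form
\[
\langle b,b'\rangle_X=\tr\bigl((b'y-Xb')c^{-1}b^\dagger\bigr)
\]
on $\Hom(E^k,V)$. Its determinant is $D(y)$ times that of $\langle\ ,\ \rangle_0$.

For $b$, $\beta$, and $b_1$ as in Step 2 above, \eqref{eq:n} gives $\psi_0(\langle b_1,b_1\rangle_X)=1$. So replacing $b$ by $b+b_1$ multiplies the integrand by $\psi(\tr((y\beta-\beta X)b_1))$. By the same averaging, $I_X(c)$ equals the integral of $\psi_0(\langle b,b\rangle_X)$ over any sufficiently large lattice.

Fix a nonzero $\iota\in E^0$. For $a\in F^\times$, the integral of $\psi_0(\iota az\bar z)$ over a large lattice in $E$ is $\omega(a)|a|_F^{-1}$ times a constant (\cite[Section 1]{JL}). Diagonalizing the two forms gives the result.
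\end{proof}

\subsection{Computation of the sign}

We now consider the case in which the leading term of $X$ is nilpotent.

\begin{prop}\label{prop:sign}
Assume that $r=\depth(\pi)$ and that all eigenvalues of $X$ have valuation greater than $\alpha$. Then $t>0$, and there is a test element $y$ with $\ord y=\alpha$ and $\omega(D(y))=-1$.
\end{prop}

The proof occupies the remainder of this section. Let $\mathbf F$, $\mathbf E$, and $\bV$ be the $\R$-graded objects associated with the filtrations of $F$, $E$, and $V$. Nonzero homogeneous elements of $\mathbf E$ are invertible, so ordinary linear algebra applies to graded $\mathbf E$-modules. Below, all subspaces of $\bV$ are graded and all vectors are homogeneous.

The form $h$ induces a nondegenerate form $\bh$ on $\bV$. The operator $X$ induces a self-adjoint operator $\bX$ of degree $\alpha$, which is nilpotent by the Cayley--Hamilton theorem. For $x\in\bV$ of degree $u$, with lift $w\in V$, and for $i=0,1$, let
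\[
Q_i(x)\in\mathbf F_{2u+i\alpha+t/2}
\]
be the class of $h(w,X^iw)$. By \eqref{eq:trace} and \eqref{eq:sharp}, this is well defined. We have $Q_i(ax)=a\bar aQ_i(x)$. For $x,x'$ of equal degree, $Q_i(x+x')-Q_i(x)-Q_i(x')$ is the image of $\bh(x,\bX^ix')$ under the map of degree $t/2$ induced by $\Tr_{E/F}$.

Choose a maximal $\bX$-stable subspace $\bI$ on which $\bh$, $Q_0$, and $Q_1$ vanish. All four objects descend to $\bV_0=\bI^\perp/\bI$. By maximality,
\begin{equation}\label{eq:aniso}
\text{no nonzero $x\in\bV_0$ satisfies $\bX x=0$ and $Q_0(x)=Q_1(x)=0$.}
\end{equation}
The next lemma adapts the argument by which Moy and Prasad exclude degenerate $K$-types \cite{MP1}.

\begin{lem}\label{lem:move}
At least one of $\bX$ and $Q_1$ is nonzero on $\bV_0$.
\end{lem}

\begin{proof}
Suppose both vanish. Choose a full flag $0=\bI_0\subset\dots\subset\bI_l=\bI$ with $\bX\bI_j\subset\bI_{j-1}$. Choose a splitting basis $v_1,\dots,v_N$ of $V$ such that, for $j\leq l$, the classes of the first $j$ vectors span $\bI_j$ and those of the first $N-j$ vectors span $\bI_j^\perp$. Put $n_j=l+1-j$ and $n_{N+1-j}=-n_j$ for $1\leq j\leq l$, and put $n_j=0$ for the other indices. Then $\bX$ strictly raises the filtration defined by these weights. For the classes $x_i$ of the $v_i$, we get
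\begin{align*}
\bh(x_i,x_j)\neq0&\Rightarrow n_i+n_j\leq0,& Q_0(x_i)\neq0&\Rightarrow n_i\leq0,\\
\bh(x_i,\bX x_j)\neq0&\Rightarrow n_i+n_j<0,& Q_1(x_i)\neq0&\Rightarrow n_i<0.
\end{align*}
For small $\delta>0$, let $\nu'$ be the norm split by this basis with $\nu'(v_i)=\nu(v_i)+\delta n_i$. By the first line and $\sum n_i=0$, it is even. By the second line, $\nu'^\sharp(X)>\alpha$.

For small $\delta$ we also have $G_{\nu',r}\subset G_{\nu,r}$, and $\nu'(Z)\geq2r$ implies $\nu(Z)>r$. Parts (1) and (2) of Lemma \ref{lem:type}, applied to $\nu'$, now show that $G_{\nu',r}$ fixes $v$. Since $G_{\nu',r}=G_{\nu',r'+}$ for some $r'<r$, this contradicts $r=\depth(\pi)$.
\end{proof}

\subsubsection{The tame case}
Suppose $t=0$. Then $Q_i(x)=\bh(x,\bX^ix)$. If $\bX\neq0$ on $\bV_0$, any nonzero vector lying in both its kernel and its image contradicts \eqref{eq:aniso}. So $\bX$ and $Q_1$ vanish on $\bV_0$, contrary to Lemma \ref{lem:move}. Hence this case does not occur.

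\subsubsection{The wild case}
Now let $t>0$. Then $\mathbf E$ has characteristic two, the conjugation acts trivially on it, and every homogeneous element of $\mathbf F$ is a square in $\mathbf E$. Consequently,
\begin{equation}\label{eq:hyper}
\text{if $\bh(\ ,\bX^i\ )$ vanishes on a subspace, then $Q_i$ vanishes on a hyperplane in it.}
\end{equation}
Indeed, $Q_i$ is then the square of a linear form on that subspace.

By \eqref{eq:sharp}, the forms $\bh(\ ,\bX^j\ )$ are alternating for $j=0,1$, and hence for all $j\geq0$. So $\bV_0$ has even dimension and all powers of $\bX$ on it have even rank. Let $\mathbf N$ be the kernel of $\bX$ on $\bV_0$. It is nonzero by Lemma \ref{lem:move}.

We claim that $\dim\mathbf N=2$. Otherwise, by \eqref{eq:hyper}, $Q_1$ vanishes on a three-dimensional subspace of $\mathbf N$. By \eqref{eq:aniso}, $Q_0$ is nonzero on each vector of a basis of it. Their degrees $u$ thus satisfy $2u+t/2\in\Z$, so after scaling they have the same degree. Then $Q_0$ gives a ternary quadratic form over $\FF_q$. This has a nontrivial zero, contradicting \eqref{eq:aniso}.

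Let $n\geq1$ be minimal with $\bX^n=0$ on $\bV_0$. The rank of $\bX^{n-1}$ is even, so its image is $\mathbf N$, and $\bX$ has two Jordan blocks of size $n$. By \eqref{eq:hyper}, we can choose $x\in\bV_0$ with $\bX^{n-1}x\neq0$ and $Q_1(\bX^{n-1}x)=0$. Choose $x'\in\bV_0$ such that $\bh(\bX^jx,x')$ is $1$ for $j=n-1$ and $0$ otherwise. Then
\[
x_i=\bX^ix,\qquad x_i'=\bX^{n-1-i}x'\qquad(0\leq i\leq n-1)
\]
form a symplectic basis of $\bV_0$, and $x_{n-1},x_0'$ span $\mathbf N$. We have
\begin{equation}\label{eq:top}
Q_1(x_{n-1})=0,\qquad Q_0(x_{n-1})\neq0,\qquad Q_1(x_0')\neq0.
\end{equation}
The second relation follows from \eqref{eq:aniso}. If the third failed, $Q_1$ would vanish on $\mathbf N$. For $n=1$ this contradicts Lemma \ref{lem:move}. For $n\geq2$ the form $\bh$ vanishes on $\mathbf N$, so \eqref{eq:hyper} for $Q_0$ contradicts \eqref{eq:aniso}.

Put $Q_T=Q_0+TQ_1$ and
\[
\mathcal A(T)=\sum_{i=0}^{n-1}Q_T(x_i)\sum_{j=0}^iT^{2j}Q_T(x'_{i-j})\in\mathbf F[T].
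\]
The terms with $i<n-1$ have degree at most $2n-2$ in $T$. By \eqref{eq:top}, $\mathcal A$ therefore has degree exactly $2n-1$. Its coefficient of $T^j$ lies in $\mathbf F_{t+j\alpha}$. Hence $(2n-1)\alpha\in\Z$, so $\alpha=a/d$ in lowest terms with $d$ odd, and
\[
\mathcal A(T)-\mathcal A(0)=\varpi^t\,\mathcal B(\varpi^aT^d)
\]
for a polynomial $\mathcal B$ over $\FF_q$ of odd degree with $\mathcal B(0)=0$.

Let $\eta$ be the nontrivial additive character $u\mapsto\omega(1+\varpi^tu)$ of $\FF_q$. As $\deg\mathcal B$ is odd, Weil's bound \cite{Weil} gives
\[
\Bigl|\sum_{\zeta\in\FF_{q^j}}\eta\bigl(\Tr_{\FF_{q^j}/\FF_q}\mathcal B(\zeta)\bigr)\Bigr|\leq(\deg\mathcal B-1)q^{j/2}.
\]
So for large $j$ some term equals $-1$. For such $\zeta$ we have $\zeta\neq0$, and also $\eta(\Tr_{\FF_q(\zeta)/\FF_q}\mathcal B(\zeta))=-1$. Lift $\zeta$ to a root of unity of odd order, and take $y$ with $y^d=\varpi^a\zeta^{-1}$. This is a test element with $\ord y=\alpha$. The field $K$ has ramification index $d$ over $F$ and residue field $\FF_q(\zeta)$.

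\begin{lem}\label{lem:Arf}
For this $y$, we have $\omega(D(y))=-1$.
\end{lem}

\begin{proof}
Extend $\nu$ to $V_L=V\otimes_EL$. Since $d$ is odd, a splitting basis of $E$ over $F$ is also one of $L$ over $K$. Thus $\ord\Tr_{L/K}z\geq\ord z+t/2$, and the definitions of $\bh$ and $Q_i$ extend to $V_L$.

For $T\in\{0,y^{-1}\}$, consider the $L/K$-hermitian form $h_T(w,w')=h(w,(1-TX)w')$. We also write $T$ for its leading term. The graded forms attached to $h_T$ are $\bh_T=\bh(\ ,(1+T\bX)\ )$, which is nondegenerate, and $Q_T$.

Let $\{z_i,z_i'\}$ be any symplectic basis for $\bh_T$. By Gram--Schmidt orthogonalization, it lifts to bases $\{w_i,w_i'\}$ of mutually orthogonal planes with $h_T(w_i,w_i')=1$. In this basis,
\[
(-1)^{N/2}\det h_T=\prod_i\bigl(1-h_T(w_i,w_i)h_T(w_i',w_i')\bigr).
\]
The product is $1+a_T$, where $\ord a_T\geq t$ and the class of $a_T$ in degree $t$ is the Arf sum $\sum_iQ_T(z_i)Q_T(z_i')$.

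We choose the symplectic basis as follows. Lift to $\bI^\perp$ the pairs
\[
x_i,\qquad(1+T\bX)^{-1}x_i'=\sum_{j=0}^iT^jx'_{i-j}.
\]
Their orthogonal complement contains $\bI$ as a Lagrangian, so we can complete them by pairs whose first member lies in $\bI$. The latter pairs contribute nothing to the Arf sum. On the span of the $x_i'$ the function $Q_T$ is additive. Hence the Arf sum is $\mathcal A(T)$.

Now $\det(1-y^{-1}X)$ is the ratio of the determinants of $h_{y^{-1}}$ and $h_0$. Modulo $\Nr_{L/K}L^\times$, it therefore equals $1+\varpi^tu$, where $u\in\mathcal O_K$ has residue $\mathcal B(\zeta)$. As $d$ is odd,
\[
\omega(D(y))=\omega(1+\varpi^t\Tr_{K/F}u)=\eta\bigl(\Tr_{\FF_q(\zeta)/\FF_q}\mathcal B(\zeta)\bigr)=-1.\qedhere
\]
\end{proof}

Proposition \ref{prop:sign} is now proved.

\section{The depth formula for even unitary groups}\label{sec:depth}

\subsection{Depth in terms of root numbers}

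\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible smooth representation of $G$ of depth $r$, with $L$-parameter $\phi$.
\begin{enumerate}
\item We have $\slp(\phi)\leq r$, and $\eps(\phi\otimes\tau)=1$ for every irreducible conjugate-orthogonal representation $\tau$ of $W_E$ with $\slp(\tau)>r$.
\item If $\slp(\phi)<r$, then $t>0$ and there is a test representation $\tau_y$ of slope $r$ with $\eps(\phi\otimes\tau_y^\vee)=-1$.
\end{enumerate}
In particular, the formula of Theorem \ref{thm:A} holds.
\end{thm}

\begin{proof}
By the Langlands classification, $\phi$ is the sum of a representation $\phi_1$, its conjugate dual, and the parameter $\phi_0$ of a tempered representation $\pi_0$ of a possibly trivial even unitary group. Parabolic induction preserves depth (\cite[Theorem 5.2]{MP2}), so $r=\max\{\slp(\phi_1),\depth(\pi_0)\}$. By (E1), $\eps(\phi\otimes\tau)=\eps(\phi_0\otimes\tau)$. We may thus assume that $\pi$ is tempered.

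(1) Suppose $\slp(\phi)>r$. Choose a test representation $\tau$ whose slope lies strictly between these numbers and is none of the $\sigma_i$. Then $|\Gamma(\phi,\tau)|>1$ by \eqref{eq:Gamma}, contradicting Corollary \ref{cor:stable}. So $\slp(\phi)\leq r$. The same corollary, applied to $\tau^\vee$, now gives the assertion on root numbers.

(2) As $r>0$, there is a vector of type $(\nu,r,X)$ by Lemma \ref{lem:type}. First take a test element $y$ with $\rho$ slightly less than $r$. Then $\rho>\slp(\phi)$, so \eqref{eq:Gamma} and Proposition \ref{prop:eval} give $|D(y)|_F=1$. No eigenvalue of $X$ has valuation $\ord y$, so all of them have valuation greater than $\ord y>\alpha$.

Proposition \ref{prop:sign} therefore applies. For the test element $y$ which it provides, Proposition \ref{prop:eval} with $\rho=r$ gives $\eps(\phi\otimes\tau_y^\vee)=\omega(D(y))=-1$.
\end{proof}

\subsection{Comparison with the depth of the $L$-parameter}

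Fix a character $\mu$ of $E^\times$ of slope $t$ extending $\omega$. It exists because $\omega(1+z)=1$ for $z\in F$ with $\ord z>t$. It is conjugate-symplectic.

\begin{thm}\label{thm:bounds}
With $\sigma=\slp(\phi)$, we have
\[
\sigma\leq\depth(\pi)\leq\sigma+\min\{\sigma,t\},\qquad|\depth(\pi)-\depth(\phi)|\leq t/2.
\]
\end{thm}

\begin{proof}
The second assertion follows from the first and Lemma \ref{lem:phi}. Put $r=\depth(\pi)$. By Theorem \ref{thm:main}, we may assume that $r>\sigma$ and that $\eps(\phi\otimes\tau)=-1$ for some $\tau=\tau_y^\vee$ of slope $r$. The twists by $\tau$ considered below have no inertia invariants, so we may replace $\phi$ by $\phi|_{W_E}$ in their $\eps$-factors.

Suppose $r>2\sigma$. Applying (E3) to $\phi-\det\phi-(N-1)\cdot1$, we get
\[
\eps(\phi\otimes\tau)=\eps(\det\phi\otimes\tau)\,\eps(\tau)^{N-1}.
\]
Since $N$ is even, $\det\phi$ is conjugate-orthogonal. So the right-hand side is $1$ by (E1), a contradiction.

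Suppose $r>\sigma+t$. Put $\Xi=\tau\otimes(\phi-N\cdot1)\otimes(\mu-1)$. By (E1), $\eps(\tau\otimes\phi\otimes\mu)=1$ and $\eps(\tau\otimes\mu)^N=\eps(\tau)=1$. Hence $\eps(\Xi)=-1$. We shall show that $\eps(\Xi)=1$.

Write $\tau=\Ind_{W_L}^{W_E}\chi$. Apply Brauer induction in degree zero to $(\phi-N\cdot1)|_{W_L}$, and use the inductivity of $\eps$-factors in degree zero (\cite[(2.3.1), (3.4)]{Tate}). This reduces us to proving
\begin{equation}\label{eq:four}
\eps(\chi\chi_1\chi_2)\,\eps(\chi)=\eps(\chi\chi_1)\,\eps(\chi\chi_2)
\end{equation}
over a finite extension $M$ of $L$ with $W_M\supset I_E^{e\sigma+}$. Here $\chi_1$ is a character trivial on $I_E^{e\sigma+}$, and $\chi_2=\mu|_{W_M}$.

Let $\Psi$ be the Herbrand function of $M/E$. Over $M$, the depths of $\chi,\chi_1,\chi_2$ are $n=\Psi(er)$, $n_1\leq\Psi(e\sigma)$, and $n_2\leq\Psi(et)$. Since $\Psi$ is convex and strictly increasing with $\Psi(0)=0$, we have $n>n_1+n_2$. By the symmetry of \eqref{eq:four} we may assume $n_2\leq n_1$, so that $n>2n_2$. The elements attached by (E2) to $\chi$ and $\chi\chi_1$ can be chosen with ratio in $1+\mathfrak p_M^{n-n_1}$, and $\chi_2$ is trivial on this group. So (E2) gives \eqref{eq:four}. This contradiction finishes the proof.
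\end{proof}

\subsection{Sharpness of the bounds}

Each of the bounds $\sigma$, $\sigma+t$, and $2\sigma$ is attained.

\begin{prop}\label{prop:sharp}
Assume $t>0$.
\begin{enumerate}
\item For every $\sigma\in\frac12+\Z$ with $\sigma>t$, the group $G$ has discrete series representations of depths $\sigma$ and $\sigma+t$ whose parameters both have slope $\sigma$, and hence depth $\sigma+t/2$.
\item For every $\sigma\in\frac14+\frac12\Z$ with $0<\sigma<t/2$, there is a parameter of slope $\sigma$ whose Vogan packet consists of representations of depth $2\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose test elements $y_1,y_2\in F$ of valuations $\kappa-\sigma$ and $\kappa-\sigma-t$ with $\omega(1+y_1/y_2)=-1$. The representations $\chi_i=\tau_{y_i}$ are conjugate-orthogonal characters of slopes $\sigma$ and $\sigma+t$. Consider the discrete parameters
\[
\phi_-=\chi_1\boxtimes S_N,\qquad\phi_+=\mu\chi_1\oplus(\mu\boxtimes S_{N-1}),
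\]
both of slope $\sigma$. For irreducible conjugate-orthogonal $\tau$ of slope greater than $\sigma$, we have $\eps(\phi_-\otimes\tau)=\eps(\chi_1\otimes\tau)^N=1$. So the packet of $\phi_-$ has depth $\sigma$. On the other hand, since $\sigma+t>2t$, (E1) and (E2) give
\[
\eps(\phi_+\otimes\chi_2)=\eps(\mu\chi_1\chi_2)\,\eps(\mu\chi_2)^{N-1}=\omega(y_1+y_2)\,\omega(y_2)=-1.
\]
By Theorems \ref{thm:main} and \ref{thm:bounds}, the packet of $\phi_+$ has depth $\sigma+t$.

(2) Let $\varphi$ be the parameter of a supercuspidal representation of $\PGL_2(F)$ of depth $u=2\sigma\in\frac12+\Z$. Put $\phi=\varphi|_{W_E}\oplus S_{N-2}$. This is conjugate-symplectic, and $\slp(\phi)\leq u/2$ because $u<t$.

Let $\mathcal D\supset E$ be the quaternion division algebra, and put $\mathcal D_u=\{z\in\mathcal D\mid\ord(z-1)\geq u\}$. The Jacquet--Langlands transfer $\pi'$ of our representation is trivial on $\mathcal D_{u+}$ and nontrivial on $\mathcal D_u$. The units of $\mathcal D$ act on $\mathcal D_u/\mathcal D_{u+}\cong\FF_{q^2}$ through multiplication by the elements of norm one, and this action is irreducible over $\FF_2$. Since $E^\times\cap\mathcal D_u$ has nonzero image in this quotient, $\pi'$ is nontrivial on it. So $\pi'$ contains a character $\chi$ of $E^\times/F^\times$ of slope $u$.

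By the theorem of Tunnell and Saito \cite{Sai}, a character of $E^\times/F^\times$ occurs in $\pi'$ exactly when the corresponding twist of $\varphi|_{W_E}$ has root number $-1$. Hence $\eps(\phi\otimes\chi)=-1$. For $\pi$ in the packet of $\phi$, Theorems \ref{thm:main} and \ref{thm:bounds} give $u\leq\depth(\pi)\leq2\slp(\phi)\leq u$, as required.
\end{proof}

\end{document}
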